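# A complete comparison of the dimension parameters of convex geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knauer and Trotter compared six notions of dimension for convex geometries. They left open whether dimension can be separated from Boolean dimension or from local dimension, and whether the latter two can be separated from each other. We answer all these questions affirmatively. More generally, for each of the six parameters we determine exactly which sets of the others bound it. We also improve their bounds for the geometries $P(k,n)$ from exponential to polynomial in $k$, which disproves two of their conjectures.

## 1. Introduction

A *convex geometry* on a finite nonempty set $X$ is an intersection-closed family $P\subseteq 2^X$ containing $\emptyset$ and $X$, in which every $A\in P\setminus\{X\}$ has an extension $A\cup\{x\}\in P$ with $x\notin A$. We order $P$ by inclusion.

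A linear order *reverses* $(A,B)$ if it contains both sets and puts $A$ above $B$. The six parameters are the following.

- The dimension $\dim P$ is the least number of linear extensions such that each pair $A\not\subseteq B$ is reversed by one of them.
- The fractional dimension $\operatorname{fdim}P$ is the least total weight of a nonnegative weighting of linear extensions that reverses each such pair with weight at least $1$.
- The local dimension $\operatorname{ldim}P$ is the least $\ell$ for which some family of linear extensions of subposets reverses each such pair, with every member of $P$ occurring at most $\ell$ times.
- The Boolean dimension $\operatorname{bdim}P$ is the least number of linear orders on $P$ such that, for distinct $A,B$, the set of orders reversing $(A,B)$ determines whether $A\subseteq B$.
- $\operatorname{vcdim}P$ is the VC-dimension of the set family $P$.
- The convex dimension $\operatorname{cdim}P$ is the least number of linear orders on $X$ such that $P$ is the family of intersections of their initial segments.

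### Previous results

On convex geometries, each parameter in
$$
\operatorname{vcdim}\ \prec\ \operatorname{bdim},\ \operatorname{ldim},\ \operatorname{fdim}\ \prec\ \dim\ \prec\ \operatorname{cdim}\tag{1}
$$
is bounded by a function of each parameter on a higher level [9, Section 3]. We regard (1) as a partial order in which $\operatorname{bdim}$, $\operatorname{ldim}$ and $\operatorname{fdim}$ are pairwise incomparable.

Knauer and Trotter [9, Theorem 1.1] constructed convex geometries of dimension $3$ and unbounded convex dimension. Their main separation result [9, Theorem 1.5] concerns
$$
P(k,n)=\{A\subseteq[n]: [\,|A|-k\,]\subseteq A\},\qquad 1\le k\le n-2,
$$
where $[j]=\emptyset$ for $j\le0$. They proved that
$$
\operatorname{vcdim}P(k,n)=k+1,\qquad \operatorname{fdim}P(k,n)<2^{k+1},\qquad \dim P(k,n)\le (k+1)2^{k+2}\ln n,
$$
while the other four parameters tend to infinity with $n$. Related examples, with triangle-free copoint graphs of large chromatic number, are due to Beagley and Morris [1].

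For general posets, Trotter and Walczak [12] separated Boolean and local dimension in both directions. For convex geometries, both of these separations are posed as open problems in [9, Section 9], as is the separation of dimension from either parameter. To my knowledge they have remained open. The same section conjectures that $\dim P(k,n)\ge c\,2^k\ln n$ for a constant $c>0$, and that $\operatorname{fdim}P(k,n)\to2^{k+1}$ as $n\to\infty$.

### New results

**Theorem 1.** *For every $r$ and each row of the table, there is a convex geometry satisfying all the bounds in that row.*

| | bdim | ldim | fdim | dim |
|---|---|---|---|---|
| (a) | $\le10$ | $\le8$ | $\le10$ | $>r$ |
| (b) | $\le10$ | $\le8$ | $>r$ | $>r$ |
| (c) | $>r$ | $\le7$ | $\le9$ | $>r$ |
| (d) | $\le18$ | $>r$ | $\le13$ | $>r$ |
| (e) | $>r$ | $\le5$ | $>r$ | $>r$ |

The constants are not optimized. The $5$ in row (e) is within one of best possible, since posets of local dimension $3$ have bounded Boolean dimension [12].

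**Corollary 2.** *Let $p$ be one of the six parameters and let $S$ be a nonempty set of them. On convex geometries, $p$ is bounded by a function of the parameters in $S$ if and only if $p\preceq q$ in (1) for some $q\in S$.*

*Proof.* Sufficiency is the known fact stated above. Suppose there is no such $q$. Then $p\ne\operatorname{vcdim}$. For $p=\operatorname{cdim}$ use [9, Theorem 1.1]. For $p=\dim,\operatorname{fdim},\operatorname{bdim},\operatorname{ldim}$ use rows (a), (b), (c), (d), respectively. In each case the VC-dimension is bounded by (1). ∎

**Theorem 3.** *Let $c_k=(k+1)^{k+1}/k^k$, so that $c_k<\mathrm e(k+1)$. For $1\le k\le n-2$,*
$$
\operatorname{fdim}P(k,n)\le c_k,\qquad \dim P(k,n)\le\lceil (k+1)c_k\ln n\rceil .
$$
*For fixed $k$, $\operatorname{fdim}P(k,n)\to c_k$ as $n\to\infty$. If $k\ge2$ and $h=\lfloor k/2\rfloor$, then*
$$
\dim P(k,n)\ge h^2\left(\frac{\ln(n-h)}{\ln(\mathrm eh^2)}-1\right).
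$$

Thus $\dim P(k,n)=O(k^2\log n)$, and for $k\ge2$ and $n\ge k^4$ this is tight up to a factor $O(\log k)$. The first conjecture above is therefore false, and the second holds only for $k=1$.

For Theorem 1, we start with a geometry generated by a few linear orders and add further sets prescribed by a triangle-free intersection graph of boxes. Section 2 supplies the graphs, and Section 3 gives the general construction. Sections 4 and 5 prove Theorem 1, and Section 6 proves Theorem 3.

## 2. Box digraphs

For a digraph, adjacency, independence, the closed neighbourhood $N[v]$ and the chromatic number $\chi$ refer to the underlying graph. The fractional chromatic number $\chi_f$ is the least $f$ such that some random independent set contains each vertex with probability at least $1/f$.

A *box digraph* is a finite digraph with nonempty closed boxes $R_v=I_v\times J_v\times[s_v,t_v]\subseteq\mathbb R^3$ such that:

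- **(B1)** distinct $u,v$ are adjacent if and only if $R_u\cap R_v\neq\emptyset$;
- **(B2)** if $u\to v$, then $I_u\subseteq I_v$, $J_u\supseteq J_v$ and $s_u<s_v$;
- **(B3)** the underlying graph is triangle-free.

By (B2), box digraphs are acyclic.

The *arc digraph* $\partial D$ of an acyclic digraph $D$ has the arcs of $D$ as vertices, and has arcs $(u,v)\to(v,w)$. It is acyclic and triangle-free, and
$$
\chi(D)\le2^{\chi(\partial D)},\qquad \chi_f(\partial D)\le4.\tag{2}
$$
For the first inequality [8], colour each vertex by the set of colours of its outgoing arcs. For the second, give the vertices independent fair bits and take the arcs going from $0$ to $1$.

The next lemma uses Burling's construction [2], described by probes as in [11]. Walczak [13] showed that its fractional chromatic number is unbounded. The boxes obtained for $\partial H_k$ form a contact system of the kind studied in [7, 10]. We give a full proof because we need (B2).

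**Lemma 4.** *For every $k\ge1$ there is a box digraph $H_k$ with $\chi_f(H_k)\ge(k+1)/2$ such that $\partial H_k$ is also a box digraph.*

*Proof.* We construct $H_k$ inside $(0,1)^3$, satisfying (B1), (B2) and:

- **(B4)** distinct out-neighbours of a vertex have disjoint $J$-intervals.

These conditions imply (B3), since an acyclic triangle has a vertex with two adjacent out-neighbours.

A *probe* is a pair $(K,h)$, with $K\subseteq(0,1)$ a nondegenerate closed interval and $h\in(0,1)$, that satisfies two conditions.

- Every $v$ with $J_v\cap K\ne\emptyset$ has $J_v\supseteq K$, $s_v<h$ and $t_v\ne h$. Those of these vertices with $t_v>h$ are the *members* of the probe.
- No member has an out-neighbour whose $J$-interval meets $K$.

Each $H_k$ comes with a set of probes whose intervals are pairwise disjoint. The digraph $H_1$ has the single box $[\frac14,\frac34]^3$ and the probe $([\frac14,\frac34],\frac12)$.

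*The recursion.* Copies of $H_k$ are taken under increasing affine maps of the coordinates. Place an outer copy in $(0,\frac13)\times(0,1)^2$. For each of its probes $\sigma=(K,h)$, choose $h<h'<h''<1$ with $h''<t_v$ for all members $v$ of $\sigma$. Place an inner copy in $(\frac12,\frac34)\times K\times(h,h')$.

For each probe $\pi=(K',g)$ of this inner copy, choose disjoint nondegenerate closed intervals $K_1,K_2\subseteq K'$. Add a vertex $w$ with
$$
R_w=[\tfrac12,\tfrac34]\times K_2\times[g,h''],
$$
and add arcs from the members of $\pi$ to $w$. This defines $H_{k+1}$. Its probes are all the pairs $(K_1,g)$ and $(K_2,h')$.

The first coordinate separates the outer boxes from all other boxes. The second coordinate separates different inner copies, and also different new vertices. The box $R_w$ meets exactly the boxes of the members of $\pi$. Hence (B1) and (B2) hold. Property (B4) follows from the second probe condition and the disjointness of the probe intervals.

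Both new pairs inherit the probe conditions from $\sigma$ and $\pi$. The members of $(K_1,g)$ are those of $\sigma$ and $\pi$. The members of $(K_2,h')$ are those of $\sigma$ together with $w$.

*The fractional chromatic number.* Suppose a random independent set of $H_k$ contains each vertex with probability at least $\varepsilon$. We claim that for some probe, it contains a member with probability at least $(k+1)\varepsilon/2$. This gives the required bound, and it is clear for $k=1$.

In $H_{k+1}$, use induction to choose first an outer probe $\sigma$ and then a probe $\pi$ of its inner copy. Let $E,F,D$ be the events that the set contains a member of $\sigma$, a member of $\pi$, and the corresponding vertex $w$. Since $F$ and $D$ are disjoint,
$$
\Pr(E\cup F)+\Pr(E\cup D)\ge\Pr(E)+\Pr(F)+\Pr(D)\ge(k+2)\varepsilon .
$$
So one of the two new probes satisfies the claim.

*The arc digraph.* Give the arc $(u,v)$ the box $I_u\times J_v\times[s_u,s_v]\subseteq R_u$. Then (B2) holds, and consecutive arcs have intersecting boxes.

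Conversely, suppose the boxes of distinct arcs $(u,v)$ and $(u',v')$ meet. Then $J_v$ meets $J_{v'}$, so $u\ne u'$ by (B4). Also $R_u$ meets $R_{u'}$, so we may assume $u\to u'$. Since $J_{v'}\subseteq J_{u'}$, the intervals $J_v$ and $J_{u'}$ meet. By (B4), $v=u'$. This proves (B1). ∎

By (2), the box digraphs $\partial H_k$ have $\chi_f\le4$ and unbounded chromatic number.

## 3. A construction of convex geometries

Let $<_1,\dots,<_d$ be linear orders on $X$. A *corner* is an intersection of initial segments of these orders; in particular, $\emptyset$ and $X$ are corners. Write $\langle A\rangle$ for the smallest corner containing $A$.

Let $m_i(A)\in\{1,\dots,|X|\}$ be the position in $<_i$ of the $<_i$-largest element of $A$, and put $m_i(\emptyset)=0$. Then $\langle A\rangle\subseteq\langle B\rangle$ if and only if $m_i(A)\le m_i(B)$ for all $i$.

Suppose that for each $y$ in a finite set $Y$ we are given a corner $W_y$ and a subset $C_y\subseteq W_y$. The *generators* are:

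- the initial segments of the $d$ orders;
- the sets $W_y\setminus F$, where $y\in Y$ and $F$ is a final segment of $(C_y,<_1)$.

Let $P$ be the family of all intersections of generators. Put $\mu_y(A)=m_1(A\cap C_y)$. Call $y$ *active* for $A$ if
$$
\langle A\rangle\subseteq W_y\quad\text{and}\quad\langle A\rangle\cap C_y\ne\emptyset .
$$

**Lemma 5.** *The family $P$ is a convex geometry. For $A,B\in P$, we have $A\not\subseteq B$ if and only if one of the following holds:*

- **(i)** *$m_i(A)>m_i(B)$ for some $i$;*
- **(ii)** *$\langle A\rangle\subseteq\langle B\rangle$, and $\mu_y(A)>\mu_y(B)$ for some $y$ active for both $A$ and $B$.*

*Proof.* Call a member of $P$ *extendable* if it is joined to $X$ by a chain in $P$ that adds one point at a time. An intersection of extendable sets is extendable: advance along their chains one step at a time, and note that each step adds at most one point to the intersection.

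Initial segments are extendable, and hence so are corners. The set $W_y\setminus F$ is extendable, since restoring the points of $F$ in increasing order leads to the corner $W_y$. Thus all members of $P$ are extendable, and $P$ is a convex geometry.

Each of (i) and (ii) implies $A\not\subseteq B$, because $m_i$ and $\mu_y$ are monotone. Conversely, suppose $A\not\subseteq B$ and (i) fails. Some generator contains $B$ and omits a point $x\in A$. It is not an initial segment, so it has the form $W_y\setminus F$. Then $x\in\langle A\rangle\subseteq\langle B\rangle\subseteq W_y$. Hence $x\in F$, and (ii) holds for $y$. ∎

Fix a linear extension $L$ of $P$. For a function $f$ from $P$ to a totally ordered set, let $L[f]$ sort $P$ by $f$, breaking ties by $L$. If $f$ is monotone, then $L[f]$ is a linear extension. The $d$ linear extensions $L[m_i]$ reverse all pairs of type (i).

**Lemma 6.** *If at most two indices are active for each member of $P$, then $\operatorname{ldim}P\le d+2$.*

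*Proof.* Take the orders $L[m_i]$ and, for each $y$, the restriction of $L[\mu_y]$ to the sets for which $y$ is active. Apply Lemma 5. ∎

A linear order $\sqsubset$ on $X$ *serves* $y$ if $C_y$ is a final segment of $(W_y,\sqsubset)$ and $\sqsubset$ agrees with $<_1$ on $C_y$.

**Lemma 7.** *If some random linear order on $X$ serves each $y$ with probability at least $1/4$, then $\operatorname{fdim}P\le d+4$.*

*Proof.* An order $\sqsubset$ gives a linear extension of $P$: put $\emptyset$ first, sort the other sets by their $\sqsubset$-largest elements, and break ties by $L$.

Suppose (ii) holds for $y$ and $\sqsubset$ serves $y$. Since $B\subseteq W_y$, the largest point of $A\cap C_y$ lies $\sqsubset$-above all of $B$. So this extension reverses $(A,B)$. Distribute weight $4$ according to the random order, and add weight $1$ to each $L[m_i]$. ∎

For Boolean dimension we need more structure. Let $G$ be a triangle-free graph. A *block system over $G$* is a family $\mathcal E$ of subsets of $X$, called *blocks*, any two of which share at most one point, together with labellings $\kappa_e:e\to V(G)$ for $e\in\mathcal E$. It defines
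$$
Y=\mathcal E\times V(G),\qquad C_{e,c}=\kappa_e^{-1}(c),\qquad W_{e,c}=\kappa_e^{-1}(N[c]).\tag{3}
$$

**Lemma 8.** *Suppose that in (3) every $W_{e,c}$ is a corner and every $C_{e,c}$ is an interval of $(e,<_1)$. Then $\operatorname{bdim}P\le d+9$. If there is only one block, then $\operatorname{bdim}P\le d+4$.*

*Proof.* Suppose that $A\not\subseteq B$ can be expressed, using only "and" and "or", in terms of inequalities $f(A)>f(B)$ for $b$ functions $f$. Then $\operatorname{bdim}P\le b$. To see this, replace each inequality by the statement that $L[f]$ reverses $(A,B)$. If $A\subsetneq B$, no truth value changes. If $A\not\subseteq B$, true statements stay true, so the formula stays true. We construct such a formula.

Call $A\in P$ *shared* if $A=\{x\}$ and $x$ lies in two distinct blocks $e,e'$. Then $A=W_{e,\kappa_e(x)}\cap W_{e',\kappa_{e'}(x)}$ is a corner. Call $A$ *ordinary* if it is neither empty nor shared. An ordinary set is contained in at most one block.

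In case (ii), $A$ is nonempty. Moreover $B$ is ordinary, since otherwise $A\subseteq\langle B\rangle=B$.

*Claim. If $A,B$ are ordinary and $\langle A\rangle\subseteq\langle B\rangle$, then at most two indices in total are active for $A$ or for $B$.*

The block of any such index contains $A$, so all these indices have the same block $e$. Take two of them, $(e,c)$ and $(e,c')$. As the two corners are nested, either $C_{e,c}$ meets $W_{e,c'}$ or $C_{e,c'}$ meets $W_{e,c}$. So $c$ and $c'$ are adjacent. Since $G$ is triangle-free, the claim follows. Taking $A=B$ shows that each ordinary set has at most two active indices.

*Ordinary $A$.* Identify $Y$ with a set of positive integers. If $A$ is ordinary and has an active index, let $y_1(A)$ and $y_2(A)$ be its least and greatest active indices. For $j=1,2$ put
$$
f_j^\pm(A)=\bigl(\pm y_j(A),\ \mu_{y_j(A)}(A)\bigr).
$$
For all other sets, leave $y_j$ undefined and put $f_j^\pm=(0,0)$. Compare these pairs lexicographically; this way of testing equality with two orders is also used in [12]. The condition
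$$
f_j^+(A)>f_j^+(B)\quad\text{and}\quad f_j^-(A)>f_j^-(B)\tag{$T_j$}
$$
holds exactly when $y_j(A)$ and $y_j(B)$ are the same index $y$ and $\mu_y(A)>\mu_y(B)$. So $(T_j)$ implies $A\not\subseteq B$.

Suppose (ii) holds for $y$ and $A$ is ordinary. By the claim, $y$ is the least or the greatest index active for $A$ or $B$. Since $y$ is active for both, $(T_1)$ or $(T_2)$ holds.

With only one block there are no shared sets. In that case "(i) or $(T_1)$ or $(T_2)$" is the required formula, and it uses $d+4$ functions.

*Shared $A$.* Let $g$ be the indicator function of the shared sets. When $y=y_j(B)$ is defined, put
$$
F_j(B)=\{x\in C_y:m_1(\{x\})>\mu_y(B)\}.
$$
This set is disjoint from $B$, and it is a $<_1$-interval of the block of $y$. Define functions $\alpha_j,\beta_j$ as follows.

- If $F_j(B)$ is nonempty, with first and last positions $a$ and $b$ in $(X,<_1)$, put $\alpha_j(B)=a-\frac12$ and $\beta_j(B)=b+\frac12$.
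- If $A$ is shared, put $\alpha_j(A)=\beta_j(A)=m_1(A)$.
- On all remaining sets, put $\alpha_j=\beta_j=0$.

The condition
$$
g(A)>g(B),\qquad \alpha_j(A)>\alpha_j(B),\qquad -\beta_j(A)>-\beta_j(B)\tag{$U_j$}
$$
says that $A=\{x\}$ is shared, that $F_j(B)$ is defined and nonempty, and that $x$ lies weakly between its first and last points. If in addition (i) fails, then $x\in\langle B\rangle$ lies in the block of $y_j(B)$, so $x\in F_j(B)$. Thus $(U_j)$ always implies $A\not\subseteq B$.

Conversely, if (ii) holds and $A=\{x\}$ is shared, then $x\in F_j(B)$ for some $j$, and $(U_j)$ holds.

Hence $A\not\subseteq B$ is the disjunction of (i), $(T_1)$, $(T_2)$, $(U_1)$ and $(U_2)$. This formula uses $d+4+5$ functions. ∎

## 4. Rows (a), (b), (c) and (e)

Let $G$ be a box digraph. Define vectors in $\mathbb R^6$ by
$$
\begin{aligned}
\lambda(v)&=(\min I_v,\ \min J_v,\ s_v,\ -\max I_v,\ -\max J_v,\ -t_v),\\
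\rho(v)&=(\max I_v,\ \max J_v,\ t_v,\ -\min I_v,\ -\min J_v,\ -s_v).
\end{aligned}
$$
By (B1),
$$
N[v]=\{x:\lambda_i(x)\le\rho_i(v)\text{ for all }i\le6\}.\tag{4}
$$
Let $\omega_i$ be a linear order on $V(G)$ that sorts by $\lambda_i$, with ties broken arbitrarily.

For $3\le d\le6$, let $P_d(G)$ be the geometry of Section 3 with $X=Y=V(G)$, orders $\omega_1,\dots,\omega_d$, and
$$
C_v=\{v\},\qquad W_v=\{x:\lambda_i(x)\le\rho_i(v)\text{ for all }i\le d\}.
$$
Since $d\ge3$, for distinct $u,v$ we have
$$
u\text{ and }v\text{ are adjacent}\iff u\in W_v\text{ and }v\in W_u.\tag{5}
$$

**Proposition 9.** *Let $P=P_d(G)$.*

1. *$\operatorname{ldim}P\le d+2$, $\dim P\ge\chi(G)$ and $\operatorname{fdim}P\ge\chi_f(G)$.*
2. *If $d=6$, then $\operatorname{bdim}P\le10$.*
3. *If $d\ge5$ and $\chi_f(G)\le4$, then $\operatorname{fdim}P\le d+4$.*
4. *If $d\le5$ and $b=\operatorname{bdim}P$, then $\chi(G)\le2^{2^{2^b}}$.*

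*Proof.* **1.** By (5), the indices active for a set form a clique, so Lemma 6 applies.

Let $A_v$ be the smallest member of $P$ containing $v$, and let $B_v=W_v\setminus\{v\}$. Then $A_v\not\subseteq B_v$. If $u,v$ are adjacent, then $A_u\subseteq B_v$ and $A_v\subseteq B_u$, so no linear extension reverses both $(A_u,B_u)$ and $(A_v,B_v)$. Thus the vertices whose pairs are reversed by a given linear extension form an independent set. Both lower bounds follow.

**2.** By (4), Lemma 8 applies with the single block $V(G)$ and the identity labelling.

**3.** Given an independent set $S$, list $V(G)\setminus S$ first and then list $S$ by increasing $s_v$. Suppose $u,v\in S$ are distinct and $u\in W_v$. The first five inequalities in (4) hold, so the sixth fails. Hence $s_u\le t_u<s_v$. The order therefore serves every $v\in S$. Choose $S$ at random and apply Lemma 7.

**4.** We use the arc-digraph argument of Trotter and Walczak [12]. For an arc $u\to v$, put
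$$
p(u,v)=\bigl(\rho_1(u),\lambda_2(v),\lambda_3(v),\rho_4(u),\lambda_5(v)\bigr),
$$
$$
Q_{uv}=\{x:\lambda_i(x)\le p_i(u,v)\text{ for all }i\le d\},\qquad E_{uv}=Q_{uv}\setminus\{u\}.
$$
By (4), $\lambda_i(v)\le p_i(u,v)\le\rho_i(u)$. So $Q_{uv}$ is a corner with $v\in Q_{uv}\subseteq W_u$. In particular, $E_{uv}=Q_{uv}\cap(W_u\setminus\{u\})$ belongs to $P$.

If $u\to v\to w$, then $v\in E_{uv}\setminus E_{vw}$, so
$$
E_{uv}\not\subseteq E_{vw}.\tag{6}
$$
By (B2), $p(u,v)\le p(v,w)$ coordinatewise, so $Q_{uv}\subseteq Q_{vw}$. Also $w\notin Q_{uv}$, since $s_w>s_v$. Hence for every path $u\to v\to w\to z$,
$$
E_{uv}\subseteq Q_{wz}\setminus\{w\}=E_{wz}.\tag{7}
$$

Take $b$ orders witnessing the Boolean dimension. Colour each path $u\to v\to w$ by the set of orders that reverse $(E_{uv},E_{vw})$. Suppose that $uvw$ and $vwz$ get the same colour. By transitivity, $E_{uv}\ne E_{wz}$, and exactly the same orders reverse $(E_{uv},E_{wz})$. This contradicts (6) and (7).

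Thus $\chi(\partial\partial G)\le2^b$, and two applications of (2) finish the proof. ∎

For large $k$, Lemma 4 and Proposition 9 give four rows of Theorem 1:
$$
\text{(a) }P_6(\partial H_k),\qquad \text{(b) }P_6(H_k),\qquad \text{(c) }P_5(\partial H_k),\qquad \text{(e) }P_3(H_k).
$$

## 5. Row (d)

Fix an integer $\ell\ge1$. By Section 2, there is a box digraph $G$ with $\chi(G)>\ell^2$ and $\chi_f(G)\le4$. Write $V=V(G)$. We build a block system over $G$ whose geometry has local dimension greater than $\ell$. The recursion is in the style of Tutte's construction [4]; ordered and geometric versions of that construction appear in [3, 12].

An indexed family $(F_i)$ is a *sunflower with core $Z$* if each $F_i$ contains $Z$ and the sets $F_i\setminus Z$ are pairwise disjoint. Repeated sets are allowed. By the Erdős–Rado sunflower lemma [5] and the pigeonhole principle, for each $n$ there is $M(n)\ge n$ such that any sequence of $M(n)$ sets of size at most $\ell$ has $n$ terms forming a sunflower.

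### The block system

For $k=0,\dots,\ell+1$ we construct:

- a set $X_k$ with a block system over $G$;
- a linear order $\lhd$ on $X_k$;
- for every linear order $\omega$ on $V$, a linear order $\hat\omega$ on $X_k$.

The set $X_0$ is a single point and has no blocks. Suppose $X_{k-1}=\{x_1\lhd\dots\lhd x_n\}$. Put $M=|V|\,M(n)$ and
$$
\Gamma=V\times\binom{[M]}{n}\times[n\ell+1],\qquad X_k=\Gamma\times X_{k-1}.
$$
Fix a linear order on $\Gamma$. Each *copy* $\{\gamma\}\times X_{k-1}$ inherits the labelled blocks of $X_{k-1}$.

Add new blocks $e_1,\dots,e_M$ as follows. For $\gamma=(c,\{j_1<\dots<j_n\},a)$, put the point $(\gamma,x_i)$ into $e_{j_i}$, with label $c$. The new blocks partition $X_k$. Each has at least two points and meets each copy in at most one point.

The order $\lhd$ lists $e_1,\dots,e_M$ in succession, with an arbitrary order inside each block. The order $\hat\omega$ compares points $(\gamma,x)$ first by the $V$-coordinate of $\gamma$ using $\omega$, then by $\gamma$ using the fixed order, and then by $x$ using the order $\hat\omega$ of $X_{k-1}$.

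On each copy, $\lhd$ and $\hat\omega$ restrict to the corresponding orders of $X_{k-1}$. Each copy is an interval of $\hat\omega$, and each new block is an interval of $\lhd$. Induction therefore gives the following properties.

- **(S1)** Each point lies in exactly $k$ blocks, and two blocks share at most one point.
- **(S2)** For each $\omega$, every block is the intersection of an interval of $\lhd$ with an interval of $\hat\omega$.
- **(S3)** Within a block, $\hat\omega$ orders points with different labels as $\omega$ orders their labels. Its order on points with equal labels does not depend on $\omega$.

**Lemma 10.** *Let $0\le k\le\ell+1$. For each block $e$ of $X_k$ and each $c\in V$, let $\Lambda(e,c)$ be a set of size at most $\ell$. Assume $\Lambda(e,c)\cap\Lambda(e,c')=\emptyset$ whenever $c,c'$ are adjacent. Let $(F_x)_{x\in X_k}$ be a sunflower with core $Z$, where $|Z|\le(\ell+1-k)\ell$.*

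*Then there is a point $x$ such that $F_x$ and the $k$ sets $\Lambda(e,\kappa_e(x))$, for $e\ni x$, are pairwise disjoint.*

*Proof.* We use induction on $k$. The case $k=0$ is trivial. Let $k\ge1$, so that $|Z|\le\ell^2<\chi(G)$.

For each new block $e_j$ there is $c_j\in V$ with $\Lambda(e_j,c_j)\cap Z=\emptyset$. Otherwise, choosing an element of $\Lambda(e_j,c)\cap Z$ for every $c$ would properly colour $G$ with $|Z|$ colours.

By the choice of $M$, there are $j_1<\dots<j_n$ with a common value $c_{j_i}=c$ such that the sets $\Lambda_i=\Lambda(e_{j_i},c)$ form a sunflower. Its core $Z'$ has size at most $\ell$.

The set $U=\bigcup_i\Lambda_i$ has at most $n\ell$ elements and is disjoint from $Z$. So each element of $U$ lies in at most one $F_x$. There are $n\ell+1$ copies with $\gamma=(c,\{j_1,\dots,j_n\},a)$, and in one of them every $F_{(\gamma,x_i)}$ is disjoint from $U$.

For this $\gamma$, the sets
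$$
F'_{x_i}=F_{(\gamma,x_i)}\cup\Lambda_i\qquad(1\le i\le n)
$$
form a sunflower with core $Z\cup Z'$, which has size at most $(\ell+2-k)\ell$. Apply the induction hypothesis to this copy and this sunflower, obtaining a point $x_i$. Since $F_{(\gamma,x_i)}$ and $\Lambda_i$ are disjoint, the point $(\gamma,x_i)$ has the required property. ∎

### The geometry

On $X=X_{\ell+1}$ take the following nine orders, where the $\omega_i$ are as in Section 4:

- the six orders ${<_i}=\hat\omega_i$;
- the reverse of $<_1$;
- the order $\lhd$ and its reverse.

All singletons are corners, and so are all blocks, by (S2). Define $C_{e,c}$ and $W_{e,c}$ by (3). By (4) and (S3), $W_{e,c}$ is the intersection of $e$ with initial segments of $<_1,\dots,<_6$, so it is a corner. Let $P$ be the resulting convex geometry.

**Boolean dimension.** By (S3), each $C_{e,c}$ is an interval of $(e,<_1)$. Lemma 8 gives $\operatorname{bdim}P\le18$.

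**Fractional dimension.** Given an independent set $S\subseteq V$, choose an order $\omega$ that puts $S$ last. By (S3), $\hat\omega$ serves every $(e,c)$ with $c\in S$. Since $\chi_f(G)\le4$, Lemma 7 gives $\operatorname{fdim}P\le13$.

**Local dimension.** Suppose that a family $\mathcal L$ of linear extensions of subposets witnesses $\operatorname{ldim}P\le\ell$. Put $O_{e,c}=W_{e,c}\setminus C_{e,c}\in P$. Let $\Lambda(e,c)$ be the set of orders in $\mathcal L$ that reverse $(\{x\},O_{e,c})$ for some $x\in C_{e,c}$. All these orders contain $O_{e,c}$, so $|\Lambda(e,c)|\le\ell$.

If $c,c'$ are adjacent, then $C_{e,c}\subseteq O_{e,c'}$ and $C_{e,c'}\subseteq O_{e,c}$. An order in $\Lambda(e,c)\cap\Lambda(e,c')$ would therefore satisfy
$$
O_{e,c}<\{x\}\le O_{e,c'}<\{x'\}\le O_{e,c}
$$
for some $x,x'$, which is impossible.

Apply Lemma 10 with $k=\ell+1$ and all $F_x=\emptyset$. We obtain a point $x$ for which the $\ell+1$ sets $\Lambda(e,\kappa_e(x))$, $e\ni x$, are pairwise disjoint. Each of them contains an order in which $\{x\}$ occurs, because $\{x\}\not\subseteq O_{e,\kappa_e(x)}$. So $\{x\}$ occurs at least $\ell+1$ times, a contradiction.

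Hence $\dim P\ge\operatorname{ldim}P>\ell$. This proves row (d) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

A set $A\subseteq[n]$ belongs to $P(k,n)$ if and only if, for each $i\in[n]\setminus A$, it has at most $k$ elements greater than $i$.

Call $(i,S)$ a *demand* if $i\in[n]$, $S\subseteq\{i+1,\dots,n\}$ and $|S|\le k$. A set $Z\subseteq[n]$ *satisfies* this demand if $i\in Z$ and $Z\cap S=\emptyset$. The statement about dimension in the next lemma is essentially the description by distinguishing sequences in [9, Section 8].

**Lemma 11.** *The dimension of $P(k,n)$ is the least number of sets that together satisfy all demands. Its fractional dimension is the least $f$ such that some random set satisfies each demand with probability at least $1/f$.*

*Proof.* Given $Z$, order $[n]$ by listing the complement of $Z$ first and then $Z$ increasingly. Sorting sets by their largest elements in this order gives a linear extension, as in Lemma 7. If $A,B\in P(k,n)$ and $i\in A\setminus B$, this extension reverses $(A,B)$ whenever $Z$ satisfies the demand $(i,B\setminus[i])$.

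Conversely, given a linear extension $L$, put $Z_L=\{i:\{i\}>_L[i-1]\}$. Let $(i,S)$ be a demand, and suppose $L$ reverses $(\{i\},[i-1]\cup S)$. Then $i\in Z_L$. For $j\in S$ we have
$$
\{j\}\le_L[i-1]\cup S<_L\{i\}\le_L[j-1],
$$
so $j\notin Z_L$. Thus $Z_L$ satisfies the demand. ∎

**Upper bounds.** Put each element into $Z$ independently with probability $1/(k+1)$. Each demand is satisfied with probability at least $1/c_k$, so $\operatorname{fdim}P(k,n)\le c_k$.

There are at most $n^{k+1}$ demands. Take $m=\lceil(k+1)c_k\ln n\rceil$ independent samples. The expected number of unsatisfied demands is less than $n^{k+1}\mathrm e^{-m/c_k}\le1$. Hence $\dim P(k,n)\le m$.

**The limit of the fractional dimension.** Fix $k$ and a positive integer $q$. Let a random set $Z$ satisfy each demand with probability at least $1/f$. Colour each pair $\{i,j\}$ by $\lfloor q\Pr(i,j\in Z)\rfloor$.

If $n$ is large in terms of $k$ and $q$, Ramsey's theorem gives $(k+1)q$ elements whose pair probabilities all lie in one interval $[\theta,\theta+1/q]$. Split them into consecutive groups $T_0<\dots<T_k$ of size $q$, and put $\xi_a=|Z\cap T_a|/q$. Then
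$$
\mathbb E\,\xi_a^2\le\theta+2/q\quad(a\ge0),\qquad \mathbb E\,\xi_0\xi_a\ge\theta\quad(a\ge1).
$$
Consequently $\mathbb E(\xi_a-\xi_0)^2\le4/q$, and so $\mathbb E|\xi_a-\xi_0|\le2/\sqrt q$.

Average over the demands $(i,S)$ in which $i\in T_0$ and $S$ has one element in each other group. This gives
$$
\frac1f\le\mathbb E\Bigl[\xi_0\prod_{a=1}^k(1-\xi_a)\Bigr]
\le\mathbb E\bigl[\xi_0(1-\xi_0)^k\bigr]+\frac{2k}{\sqrt q}
\le\frac1{c_k}+\frac{2k}{\sqrt q}.
$$
Since $q$ is arbitrary, $\operatorname{fdim}P(k,n)\to c_k$.

**The lower bound on dimension.** We adapt Füredi's argument for cover-free families [6]. Let $Z_1,\dots,Z_m$ together satisfy all demands, and put $Y_i=\{a:i\in Z_a\}$. No $Y_i$ is covered by at most $k$ sets $Y_j$ with $j>i$.

Start with $U=\emptyset$ and process $i=n,n-1,\dots,1$. If $|Y_i\setminus U|>m/h$, replace $U$ by $U\cup Y_i$. This happens fewer than $h$ times.

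Otherwise, split $Y_i\setminus U$ into at most $h$ nonempty parts of size at most $s=\lceil m/h^2\rceil$. Some part lies in no $Y_j$ with $j>i$, since otherwise at most $2h\le k$ such sets would cover $Y_i$. Assign this part to $i$. Different indices receive different parts, so
$$
n-h\le\sum_{a\le s}\binom ma\le\Bigl(\frac{\mathrm em}{s}\Bigr)^s\le(\mathrm eh^2)^s .
$$
Since $s<m/h^2+1$, the stated bound follows. ∎
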